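\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title[Higher orders of entropy and mixing]{Higher orders of uniformly positive entropy and mixing in minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a strictly ergodic subshift that has uniformly positive entropy (UPE) of all orders and is not topologically mixing of order three. There is also one that has UPE of order two but not of order three. More generally, for arbitrary $2\le r,m\le\infty$, some strictly ergodic subshift has UPE of order exactly $r$ and is mixing of order exactly $m$. Together with a theorem of Zhang and Zhou, our construction determines all pairs of orders that occur in minimal systems. An ergodic system of positive entropy has strictly ergodic models with every prescribed order of UPE if and only if its Pinsker factor is nonatomic. If it has a nonatomic rigid factor, the order of mixing can be prescribed as well.
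\end{abstract}
\maketitle

\section{Introduction}

In ergodic theory, positive entropy of every nontrivial two-set partition forces positive entropy of every nontrivial finite partition, and it forces mixing of all orders. Blanchard \cite{B92} proposed uniformly positive entropy (UPE) as a topological counterpart of this Kolmogorov property. A system has \emph{UPE of order $r$} if each open cover by $r$ non-dense sets has positive entropy. Blanchard's notion is the case $r=2$, and systems with UPE of all orders are called \emph{topological $K$-systems} \cite{HY06}.

For general systems both implications fail. UPE does not give topological mixing \cite{B92}, and Huang and Ye \cite{HY06} separated UPE of order $r$ from UPE of order $r+1$ for each $r\ge2$. These examples are not minimal.

For minimal systems the known results support the analogy. Glasner and Weiss \cite{GW94} constructed strictly ergodic UPE models for ergodic systems of positive entropy. Minimal topological $K$-systems are mixing by a theorem of Huang, Shao and Ye \cite{HSY05}; a second proof is in \cite{HLY12}. Recently Zhang and Zhou \cite[Theorem~1.1]{ZZ26} settled a question from \cite{GW94} by showing that UPE of order two already makes a minimal system mixing.

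This leaves the higher orders. Zhang and Zhou \cite[Section~7.3]{ZZ26} asked whether a minimal UPE system must be mixing of order three. The substitution of Dekking and Keane \cite{DK78} is mixing and is not mixing of order three, but its entropy is zero. As far as we know, it has also been open whether a minimal UPE system must be a topological $K$-system. We answer both questions in the negative. For the first, even UPE of all orders is not enough.

\begin{thm}\label{thm:K}
There is a strictly ergodic subshift $X\subset\{0,1,2\}^{\Z}$ that has UPE of all orders and is not topologically mixing of order three. All three symbols occur in $X$, and there are $a_n\to\infty$ such that
\[
(x_0,x_{a_n},x_{2a_n})\ne(0,1,2)\qquad(x\in X,\ n\ge1).
\]
\end{thm}

In measure theory, by contrast, a recent solution of Rokhlin's problem \cite{O26} shows that mixing alone implies mixing of all orders. We do not use that result.

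In this paper a system $(X,T)$ is a homeomorphism of a compact metric space. It is \emph{mixing of order $m$} if, for all nonempty open $U_1,\ldots,U_m$,
\[
T^{-t_1}U_1\cap\cdots\cap T^{-t_m}U_m\ne\varnothing
\]
whenever all the gaps $t_{i+1}-t_i$ are sufficiently large. Both UPE of order one and mixing of order one hold trivially. We say that $(X,T)$ has \emph{type $(r,m)$}, where $1\le r,m\le\infty$, if $r$ is the supremum of its orders of UPE and $m$ is the supremum of its orders of mixing. The subshift of Theorem~\ref{thm:K} has type $(\infty,2)$. The next theorem shows that the implication of Zhang and Zhou is the only restriction on the type of a minimal system.

\begin{thm}\label{thm:types}
For $1\le r,m\le\infty$, the following are equivalent:
\begin{enumerate}
\item Some minimal system has type $(r,m)$.
\item Some strictly ergodic subshift has type $(r,m)$.
\item $r=1$ or $m\ge2$.
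\end{enumerate}
In particular, for every finite $r\ge2$ there is a strictly ergodic subshift with UPE of order $r$ but not of order $r+1$.
\end{thm}

We also prescribe the invariant measure. The following theorem refines the model theorem of Glasner and Weiss, and for positive entropy also Lehrer's theorem on topologically mixing models \cite{L87}.

\begin{thm}\label{thm:models}
Let $(\Omega,\mu,T)$ be an ergodic system of positive, possibly infinite, entropy, and let $\Pi$ be its Pinsker factor.
\begin{enumerate}
\item If $\Pi$ is nonatomic, then $\Omega$ has a strictly ergodic model of type $(r,\infty)$ for every $1\le r\le\infty$.
\item If $\Omega$ has a nonatomic rigid factor, then it has a strictly ergodic model of type $(r,m)$ for all $1\le r\le\infty$ and $2\le m\le\infty$.
\item If $\Pi$ is finite, then every strictly ergodic model with UPE of order two has type $(\infty,\infty)$.
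\item If $\Pi$ has minimal self-joinings of all orders, then every strictly ergodic model with UPE of all orders has type $(\infty,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item An ergodic factor is finite or nonatomic, so (1) and (3) form a dichotomy. Thus a totally ergodic system of positive entropy has the Kolmogorov property exactly when all its strictly ergodic UPE models are topological $K$-systems.
\item Part (2) applies whenever there is an irrational eigenvalue. Hence every type with $m\ge2$ occurs with every entropy in $(0,\infty]$.
\item In (2), the rigid factor cannot be replaced by the mere failure of mixing. Chacon's transformation is not mixing and has minimal self-joinings of all orders \cite{JRS80}, so (4) applies to its product with a Bernoulli shift.
\end{enumerate}
\end{rem}

We outline the proof. The subshifts are factors of $Z\times B$, where $Z$ has zero entropy and $B$ is a Bernoulli shift. A point of $Z$ selects a \emph{template}, which assigns to each site a rule for computing a symbol from the point of $B$. Templates that choose among $r$ given words produce UPE of order $r$. If no rule takes more than $r$ values, UPE of order $r+1$ fails.

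The main step is to forbid the pattern $0,1,\ldots,m$ along a new common difference $a'$ while changing few rules, so that the entropy already produced survives. Suppose that the rules cannot produce this pattern along the difference $a$. We take $a'=a+q$, where $q$ is a rigidity time of $Z$, and write the template in rows of length $a'$. Apart from a small proportion of sites, consecutive rows are then translates of each other by $a$, so the columns inherit the old restriction. To make the restriction exact, we cut the array into rectangles and close each rectangle by writing a deterministic row twice. A column cannot read the forbidden pattern across a repeated row, because the symbols of the pattern are distinct. This separates the two sides of the repeated row precisely when the pattern has at least three terms, in agreement with \cite{ZZ26}.

The surrounding scheme, a decreasing sequence of mixing shifts of finite type with increasingly uniform frequencies, comes from proofs of the Jewett--Krieger theorem; see \cite{DGS76} and compare \cite{L87,GW94}. The use of independence over a zero-entropy factor to detect the entropy of a cover follows \cite{GW94,HY06}.

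Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:templates} introduces templates, and Section~\ref{sec:perturb} contains the two main perturbations. Theorems~\ref{thm:K} and~\ref{thm:types} are proved in Section~\ref{sec:limit}, and Theorem~\ref{thm:models} in Section~\ref{sec:models}. Section~\ref{sec:questions} states two problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

For a finite open cover $\alpha$, put $\alpha^n=\bigvee_{t=0}^{n-1}T^{-t}\alpha$. Its entropy $h(T,\alpha)$ is the exponential growth rate of the least size of a subcover of $\alpha^n$. A system is \emph{strictly ergodic} if it is minimal and uniquely ergodic, or equivalently if it has a unique invariant probability measure and this measure has full support. Measure-preserving systems are invertible and act on standard probability spaces. A \emph{model} of such a system is a uniquely ergodic system measurably isomorphic to it.

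Intervals are intervals of integers. For $I\subset\Z$, let $I^{+k}$ be the set of sites within distance $k$ of $I$. Every shift map is denoted by $\sigma$, with $(\sigma x)_t=x_{t+1}$. For a subshift $Y\subset\Sigma^\Z$, let $\LL_\ell(Y)$ be its set of words of length $\ell$, and let $[w]$ be the cylinder of points that read $w$ starting at $0$. Two points are \emph{homoclinic} if they differ at finitely many sites.

For a word $u$ of length at least $\ell$, let $\theta_\ell(u)\in\mathbb R^{\Sigma^\ell}$ be the vector of relative frequencies of its subwords of length $\ell$. For an invariant measure $\lambda$, put $\theta_\ell(\lambda)=(\lambda[w])_{w\in\Sigma^\ell}$. For a periodic point $p$, the vector $\theta_\ell(p)$ is that of the invariant measure on its orbit. We use the supremum norm on these vectors.

A subshift $Y'\subset Y$ is \emph{$(s,\ell)$-dense} in $Y$ if, for every $y\in Y$ and every union $D$ of at most $s$ intervals of length $\ell$, some point of $Y'$ agrees with $y$ on $D$. The intervals may be arbitrarily far apart. This relation is transitive, and it persists when $s$ or $\ell$ is decreased.

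\subsection{Shifts of finite type}

We refer to \cite{LM95} for shifts of finite type (SFTs). An integer $K$ is a \emph{window} for $Y$ if every sequence whose subwords of length $K$ lie in $\LL_K(Y)$ belongs to $Y$. A mixing SFT $Y$ has a \emph{gap} $N\ge1$: given finitely many intervals $I_j$, possibly unbounded, at mutual distances greater than $N$, and points $y^j\in Y$, some point of $Y$ agrees with $y^j$ on $I_j$ for every $j$. In particular, $Y$ is mixing of all orders. We shall use two further consequences.
\begin{enumerate}
\item[(G1)] A word of $Y$ of length $k\ge K$ extends to a point of $Y$ of period $n$ for every $n\ge k+N$.
\item[(G2)] If $y,p\in Y$ and $D$ is finite, some point of $Y$ agrees with $y$ on $D$ and with $p$ outside $D^{+N}$.
\end{enumerate}
For (G1), place the word at $0$ and at $n$, and repeat the resulting word on $[0,n)$. For (G2), use the components of $\Z\setminus D^{+N}$, together with the components of $D^{+N}$ shortened by $N$ at each end.

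\begin{lem}\label{lem:component}
Let $W$ be an SFT and let $p\in W$ be periodic. Suppose that some point of $W$ agrees with $p$ on a left half-line and with $\sigma p$ on a right half-line. Then there is a mixing SFT $W(p)\subset W$ containing all points of $W$ homoclinic to $p$.
\end{lem}

\begin{proof}
Present $W$ as an edge shift. The point $p$ traverses a closed path of some length $a$. Let $W(p)$ correspond to the strongly connected component of this path. A path that begins and ends in this component stays in it, so $W(p)$ contains the points of $W$ homoclinic to $p$. The point in the hypothesis gives a closed path in the component whose length is $-1$ modulo $a$. Hence the component is aperiodic.
\end{proof}

\subsection{Ergodic theory}

A system $(Z,\nu,S)$ is \emph{rigid} if there are $q_k\to\infty$ with $\nu(S^{-q_k}A\triangle A)\to0$ for every measurable $A$. The same then holds along $aq_k$ for each fixed $a\ge1$. Rigid systems have zero entropy. An ergodic system has \emph{minimal self-joinings of all orders} if each ergodic joining of finitely many copies is a product of off-diagonal joinings.

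We use the following results. For (E1), (E2) and (E3), see \cite{G03}.
\begin{enumerate}
\item[(E1)] (Rokhlin.) In a nonatomic ergodic system, for every $M$ there is a set $A_M$ of positive measure whose first return times are all $M$ or $M+1$.
\item[(E2)] (Sinai, Pinsker.) An ergodic system of positive entropy has a nontrivial Bernoulli factor on two symbols, and this factor is independent of every zero-entropy factor.
\item[(E3)] (Rokhlin--Sinai.) If $\Pi$ is the Pinsker algebra and $\mathcal P$ is a finite partition, then $\bigcap_n\bigl(\Pi\vee\bigvee_{t\ge n}T^{-t}\mathcal P\bigr)=\Pi$.
\item[(E4)] (Weiss \cite{W85}; see also \cite{GW06}.) If a uniquely ergodic system $X$ is a measurable factor of an ergodic system $\Omega$, then $\Omega$ has a model on which the factor map to $X$ is continuous.
\item[(E5)] (Huang--Ye \cite{HY06}.) A strictly ergodic system with measure $\mu$ and Pinsker algebra $\Pi$ has UPE of order $n\ge2$ if and only if
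\[
\int\prod_{i=1}^n\mathbb E(1_{U_i}\mid\Pi)\,d\mu>0
\]
for all nonempty open $U_1,\ldots,U_n$.
\end{enumerate}
Statement (E5) is the uniquely ergodic case of the description of entropy tuples by the supports of relatively independent self-joinings over $\Pi$. It is needed only for parts (3) and (4) of Theorem~\ref{thm:models}.

\section{Templates}\label{sec:templates}

The following data are fixed in Sections~\ref{sec:templates}--\ref{sec:limit}. Let $1\le r\le\infty$ and $2\le m\le\infty$. Let $(Z,\nu,S)$ be a nonatomic ergodic system of zero entropy, assumed rigid if $m<\infty$. Let $B=\{0,1\}^\Z$ carry a nontrivial Bernoulli measure $\beta$. The measure $\PP=\nu\times\beta$ is ergodic for $S\times\sigma$.

Let $\Sigma$ be the smallest set $\{0,1,\ldots,k\}$, $k\ge1$, that contains those of $r,m$ which are finite. For $m<\infty$ and $a\ge1$, define the SFT
\[
F_a=\{x\in\Sigma^\Z:(x_t,x_{t+a},\ldots,x_{t+ma})\ne(0,1,\ldots,m)\text{ for all }t\}.
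\]
For $m=\infty$, put $F_a=\Sigma^\Z$. A \emph{frame} is a triple $(Y,a,p)$, where $Y\subset F_a$ is a mixing SFT and $p\in Y$ satisfies $\sigma^ap=p$. Given a frame, $N$ denotes a gap for $Y$ and $K$ a window for $Y$, with $K>ma$ if $m<\infty$.

\subsection{Admissible templates}

A \emph{rule of radius $R$} is a function $f:B\to\Sigma$ depending only on $b|_{[-R,R]}$. These rules form a finite set $\Lambda_R$. We identify symbols with constant rules, so that $\Sigma\subset\Lambda_0\subset\Lambda_1\subset\cdots$. A \emph{template of radius $R$} is a sequence $\tau\in\Lambda_R^\Z$. Its \emph{output} at $b\in B$ is the point $\tau[b]\in\Sigma^\Z$ given by
\[
\tau[b]_t=\tau_t(\sigma^tb).
\]
Note that $(\sigma\tau)[\sigma b]=\sigma(\tau[b])$. A template is \emph{admissible} for $(Y,a,p)$ if:
\begin{enumerate}
\item[(A1)] $\tau[b]\in Y$ for every $b\in B$.
\item[(A2)] $|\ran\tau_t|\le r$ for every $t$.
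\item[(A3)] If $m<\infty$, there is no $t$ with $i\in\ran\tau_{t+ia}$ for all $0\le i\le m$.
\end{enumerate}
Condition (A3) implies that all outputs lie in $F_a$. It is stronger, since the $m+1$ values may come from different points of $B$.

Every point of $Y$ is an admissible template. Admissibility is shift invariant. It is also \emph{local}: a template is admissible if each of its subwords of length $K$ occurs in an admissible template.

\begin{lem}\label{lem:glue}
Fix a frame and $R\ge0$, and put $C=N+4R+2K$. Let $I_j$ be finitely many intervals, possibly unbounded, at mutual distances greater than $C$. If $\tau^j$ are admissible templates of radius $R$, then some admissible template of radius $R$ agrees with $\tau^j$ on $I_j$ for every $j$.
\end{lem}

\begin{proof}
For $b\in B$, let $b^j$ equal $b$ on $I_j^{+R}$ and $0$ elsewhere. The formula $\eta^j[b]=\tau^j[b^j]$ defines a template of radius $R$. Its outputs are outputs of $\tau^j$, so it is admissible. It agrees with $\tau^j$ on $I_j$, and with the point $y^j=\tau^j[0^\Z]\in Y$ outside $I_j^{+2R}$.

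Choose $y\in Y$ that agrees with $y^j$ on $I_j^{+(2R+K)}$ for every $j$. Use $\eta^j$ on $I_j^{+2R}$ and $y$ elsewhere. On each interval of length $K$, the resulting template agrees with $y$ or with one of the $\eta^j$. It is admissible by locality.
\end{proof}

We call $C$ the \emph{gluing constant} for the given frame and radius.

\subsection{Codes}

A \emph{code} is a measurable map $\Psi:Z\to\Lambda_R^\Z$, for some $R$, with $\Psi S=\sigma\Psi$. It is admissible if almost all its values are. Its \emph{output map} is the equivariant map
\[
\Phi:Z\times B\to\Sigma^\Z,\qquad\Phi(z,b)=\Psi(z)[b].
\]
The output maps of $\Psi'$, $\Psi_n$ and so on are written $\Phi'$, $\Phi_n$. For measurable equivariant maps $Z\times B\to\Sigma^\Z$, put
\[
d(\Phi,\Phi')=\PP\{\Phi(z,b)_0\ne\Phi'(z,b)_0\},\qquad
\theta_\ell(\Phi)=\theta_\ell(\Phi_*\PP).
\]
Then $\|\theta_\ell(\Phi)-\theta_\ell(\Phi')\|\le\ell\,d(\Phi,\Phi')$.

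Fix sets $A_M\subset Z$ as in (E1). The times $t$ with $S^tz\in A_M$ are the \emph{markers} of $z$. They are the left endpoints of intervals of length $M$ or $M+1$, called \emph{blocks}, which partition $\Z$.

We shall build codes by prescribing admissible words of rules, of length at least $K$, separated by gaps of $C$ sites. By Lemma~\ref{lem:glue} and locality, each gap can be filled by a word that depends only on the $K$ rules on either side of it. Choices inside a block will depend only on the word that the previous code places in that block. Since only finitely many choices are involved, we fix them in advance. The resulting maps are then measurable and equivariant.

\begin{lem}\label{lem:insert}
Let $\Psi$ be an admissible code and $\kappa$ an admissible template, both of radius $R$, and let $k\ge K$. For every large $M$ there is an admissible code $\Psi'$ of radius $R$ such that
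\[
\Psi'(z)_{t+u}=\kappa_u\qquad(t\text{ a marker of }z,\ |u|\le k),
\]
and $\Psi'(z)$ agrees with $\Psi(z)$ at all sites at distance greater than $k+C$ from the markers. In particular, $d(\Phi,\Phi')\to0$ as $M\to\infty$.
\end{lem}

\begin{proof}
Prescribe the stated rules and fill the gaps as above. At most $2(k+C)+1$ rules change in each block.
\end{proof}

\subsection{Entropy of covers}

For each $s\ge1$, fix a surjection $\iota_s:B\to\{1,\ldots,s\}$ that depends only on $b|_{[0,s)}$, and put $c_s=\min_i\beta\{\iota_s=i\}>0$. An equivariant map $\Phi$ \emph{shatters} a tuple $(w_1,\ldots,w_s)$ of words of length $\ell$ if there is a set $A\subset Z$ of positive measure, with all return times at least $s$, such that
\begin{equation}\label{eq:shatter}
\PP\bigl\{(z,b):z\in A,\ \Phi(z,b)\notin[w_{\iota_s(b)}]\bigr\}<\tfrac12c_s\nu(A).
\end{equation}
This is an open condition with respect to $d$.

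\begin{lem}\label{lem:positive}
Let $\Phi$ take values in a subshift $X$ and shatter $(w_1,\ldots,w_s)$. If $\alpha=\{U_1,\ldots,U_s\}$ is an open cover of $X$ with $U_i\cap[w_i]=\varnothing$ for all $i$, then $h(\sigma,\alpha)>0$.
\end{lem}

\begin{proof}
Write $\iota=\iota_s$, $c=c_s$ and $V_n(z)=\{0\le t<n:S^tz\in A\}$. Call $t\in V_n(z)$ an \emph{error} if $\sigma^t\Phi(z,b)\notin[w_{\iota(\sigma^tb)}]$. By \eqref{eq:shatter}, the ergodic theorem and Fubini's theorem, for every large $n$ there is $z$ such that $|V_n(z)|\ge\nu(A)n/2$ and the set $B'$ of points $b$ with fewer than $c|V_n(z)|/2$ errors has $\beta(B')\ge1/2$.

Consider a member $U=\bigcap_{t<n}\sigma^{-t}U_{e_t}$ of $\alpha^n$. If $\Phi(z,b)\in U$, then every $t\in V_n(z)$ with $\iota(\sigma^tb)=e_t$ is an error. The events $\{\iota(\sigma^tb)=e_t\}$, $t\in V_n(z)$, are independent, and each has probability at least $c$. Hoeffding's inequality gives
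\[
\beta\{b\in B':\Phi(z,b)\in U\}\le\exp(-c^2|V_n(z)|/2).
\]
Thus every subcover of $\alpha^n$ has at least $\frac12\exp(c^2\nu(A)n/4)$ members.
\end{proof}

\begin{lem}\label{lem:zero}
Let $X$ be a uniquely ergodic subshift and $\Phi:Z\times B\to X$ an equivariant map. Let $\alpha=\{U_0,\ldots,U_s\}$ be a clopen cover. If there is a measurable $g:Z\to\{0,\ldots,s\}$ with $\Phi(z,b)\in U_{g(z)}$ almost surely, then $h(\sigma,\alpha)=0$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. Since $Z$ has zero entropy, there are $n>1/\varepsilon$ and a family of at most $e^{\varepsilon n}$ words containing $(g(S^tz))_{0\le t<n}$ with probability greater than $1-\varepsilon$. The union $O$ of the corresponding members of $\alpha^n$ is clopen, and $\Phi_*\PP(O)>1-\varepsilon$.

By unique ergodicity, for large $k$ every $x\in X$ visits $O$ at more than $(1-\varepsilon)kn$ of the times in $[0,kn)$. Hence there is $0\le j<n$ such that $\sigma^{j+in}x\in O$ for all but at most $\varepsilon k$ indices $0\le i<k$. Count the choices of $j$, of the exceptional indices, and of the members of $\alpha$ used at each time. This gives a subcover of $\alpha^{kn}$ of size at most
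\[
n\,2^k\,e^{\varepsilon nk}\,(s+1)^{\varepsilon kn+n}.
\]
Therefore $h(\sigma,\alpha)\le\varepsilon(\log2+1+\log(s+1))$.
\end{proof}

\section{Perturbations}\label{sec:perturb}

\subsection{Forbidding a progression}

The next proposition is the only place where rigidity is used.

\begin{prop}\label{prop:forbid}
Let $\Psi$ be an admissible code for a frame $(Y,a,p)$, and let $\ell\ge1$ and $0<\varepsilon<1$. There are arbitrarily large multiples $a'$ of $a$ for which there exist a frame $(Y',a',p')$ with $Y'\subset Y$, and a code $\Psi'$ admissible for it, such that:
\begin{enumerate}
\item Every word of $\LL_\ell(Y)$ occurs in $p'$, and $\|\theta_\ell(p')-\theta_\ell(\Phi)\|<\varepsilon$.
\item $Y'$ contains every point of $Y\cap F_{a'}$ homoclinic to $p$.
\item $Y'$ is $(s,\ell)$-dense in $Y$ for every finite $s\le m$.
\item $d(\Phi,\Phi')<\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
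The constants $N$ and $K$ refer to $(Y,a,p)$. Steps 1--3 work for every sufficiently large multiple $a'$ of $a$. Note that $p$ then has period $a'$.

\smallskip\noindent\emph{Step 1: the periodic point.}
Put $g=K+N$. Form a word of $Y$ on $[0,a'-N)$ that agrees with $p$ on $[0,K)$ and with $\sigma p$ on $[g,g+K)$. Let it continue with all the words of $\LL_\ell(Y)$ and then with an initial segment of a fixed generic point for $\Phi_*\PP$, leaving gaps of $N$ sites between these pieces. By (G1) this word extends to a point $p'\in Y$ of period $a'$. For large $a'$, it satisfies (1).

If $m=\infty$, take $Y'=Y$ and $\Psi'=\Psi$. From now on $m<\infty$, and a \emph{progression} means a set of sites $\{t,t+a',\ldots,t+ma'\}$.

\smallskip\noindent\emph{Step 2: the frame.}
For $k\ge2$, let $y^{(k)}$ equal $p'$ on $[0,ka')$ and $p$ elsewhere. Let $y^*$ equal $p$ on $(-\infty,0)$, $p'$ on $[0,2a'+g)$, and $\sigma p$ on $[2a'+g,\infty)$. These points lie in $Y$, because at each junction the two sequences being joined agree on the next $K$ sites.

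Each of these points consists of three pieces of period $a'$, and the middle piece has length at least $2a'$. Two of any three sites $t,t+a',t+2a'$ therefore lie in one piece and carry the same symbol. As $m\ge2$, the points belong to the SFT $W=Y\cap F_{a'}$, and so does $p$.

The point $y^*$ allows us to apply Lemma~\ref{lem:component}. Put $Y'=W(p)$, which gives (2). Since $Y'$ is closed and invariant and contains every $y^{(k)}$, it contains $p'$. Thus $(Y',a',p')$ is a frame.

\smallskip\noindent\emph{Step 3: density.}
Let $y\in Y$ and let $D$ be a union of at most $m$ intervals of length $\ell$. Then $D^{+N}$ is a union of at most $m$ intervals $J_k$ of length $\ell_1=\ell+2N$. By (G2), we may assume that $y=p$ outside $D^{+N}$. If $y\in F_{a'}$, then $y\in Y'$ by (2).

Otherwise there is $t$ with $y_{t+ia'}=i$ for $0\le i\le m$. Take $a'>2(\ell_1+K)$, so that the rows
\[
Q_i=t+ia'+[-\ell_1-K,\ell_1+K]\qquad(i\in\Z)
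\]
are disjoint. At most one of the $m+1$ sites $t+ia'$, $0\le i\le m$, lies outside $D^{+N}$, since $p$ has period $a'$. Each $J_k$ contains at most one of them. Hence each $J_k$ contains exactly one, and exactly one site $t+i_0a'$ lies outside $D^{+N}$. It follows that $D^{+N}$ is contained in the rows $Q_i$ with $0\le i\le m$ and $i\ne i_0$, and that $y=p$ on the first and last $K$ sites of every row.

Overwrite row $i_0$ by a copy of an adjacent row with index in $[0,m]$. Then copy row $0$ to row $-1$, and row $m$ to row $m+1$. The new point $y'$ agrees with $y$ on $D$. It lies in $Y$, since an interval of length $K$ either lies in a row or reads $p$.

A progression that misses the rows reads a single symbol. Any other progression passes through rows $j,\ldots,j+m$ at a common offset, and two of these rows are equal:
\begin{itemize}
\item row $i_0$ and the row copied to it, if $j=0$;
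\item rows $-1$ and $0$, if $-m\le j\le-1$;
\item rows $m$ and $m+1$, if $1\le j\le m$;
\item two rows reading $p$, if $|j|>m$.
\end{itemize}
Thus $y'\in F_{a'}$, and $y'\in Y'$ by (2). This proves (3).

\smallskip\noindent\emph{Step 4: rectangles.}
Let $R$ be the radius of $\Psi$, and let $C$ be the gluing constant for $(Y,a,p)$ and $R$. Choose $H>30/\varepsilon$, put $E=Ha+K+C+1$, and choose $L>5(2E+Ha)/\varepsilon$. By rigidity there are arbitrarily large multiples $q$ of $a$ with
\begin{equation}\label{eq:rigid}
\nu\{z:\Psi(z)_0\ne\Psi(z)_q\}<\frac{\varepsilon}{5H}.
\end{equation}
Take $a'=a+q$, with $q$ so large that Steps 1--3 apply and $a'>5L/\varepsilon$.

The \emph{rectangle with corner $v$} is
\[
\{v+u+ja':0\le u<L,\ 0\le j<H\},
\]
and $j$ indexes its rows. Let $\tau$ be a template of radius $R$ admissible for $(Y,a,p)$. By Lemma~\ref{lem:glue}, there is another such template $\eta$ with
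\begin{align*}
\eta&=\tau\quad\text{on }[v+E,v+L-E],\\
\eta&=p\quad\text{on }(-\infty,v+Ha+K)\cup[v+L-K,\infty).
\end{align*}
We choose it to depend only on $v$ and $\tau|_{[v+E,v+L-E]}$. Put $y=\eta[0^\Z]\in Y$. To \emph{fill} the rectangle from $\tau$ is to set
\begin{equation}\label{eq:fill}
\xi_{v+u+ja'}=
\begin{cases}
p_{v+u},&j\in\{0,H-1\},\\
y_{v+u+2a},&j\in\{1,2\},\\
\eta_{v+u+ja},&3\le j\le H-4,\\
y_{v+u+(H-3)a},&j\in\{H-3,H-2\}.
\end{cases}
\end{equation}
Fill finitely many disjoint rectangles, and put $\xi=p$ elsewhere. We claim that $\xi$ is admissible for $(Y',a',p')$.

Condition (A2) is clear. Each row is a subword of $p$, $y$ or $\eta$, and it agrees with $p$ on its first and last $K$ sites. So every output of $\xi$ lies in $Y$ and is homoclinic to $p$. By (2), it remains to prove (A3) for the difference $a'$.

Call a pair $(t,t+a')$ \emph{locked} if $\xi_t$ and $\xi_{t+a'}$ are the same constant rule. A progression containing a locked pair cannot violate (A3). If a pair is not contained in a single rectangle, each of its sites lies in a first row, in a last row, or outside all rectangles. Both sites then read $p$, and the pair is locked. Pairs in rows $1,2$ and pairs in rows $H-3,H-2$ are also locked.

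A progression has at least three sites. If it has no locked pair, it must therefore lie in rows $2,\ldots,H-3$ of one rectangle. In these rows,
\[
\ran\xi_{v+u+ja'}\subset\ran\eta_{v+u+ja}.
\]
Condition (A3) for $\eta$, with difference $a$, now proves the claim.

\smallskip\noindent\emph{Step 5: the code.}
Let $C'$ be the gluing constant for $(Y',a',p')$ and $R$, and let $M$ be large. Consider a block of $z$. Translate it to start at $0$, and let $\tau$ be the corresponding translate of $\Psi(z)$. Fill from $\tau$ the rectangles with corners
\[
kL+hHa',\qquad0\le k<\lfloor a'/L\rfloor,\quad0\le h<\lfloor M/(Ha')\rfloor.
\]
They are disjoint and lie in the block. Prescribe the resulting template $\xi$ on the block, except on its last $C'$ sites. Doing this in every block and filling the gaps gives a code $\Psi'$ admissible for $(Y',a',p')$.

We bound the density of the sites where $\Psi'(z)\ne\Psi(z)$. The sites in gaps or outside the rectangles have density at most
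\[
\frac L{a'}+\frac{Ha'+C'+1}M<\frac{2\varepsilon}5
\]
for large $M$. The sites $v+u+ja'$ of rectangles with $j\notin[3,H-4]$ or $u\notin[E,L-E-Ha]$ have density at most
\[
\frac6H+\frac{2E+Ha}L<\frac{2\varepsilon}5.
\]
At any other site $t=v+u+ja'$, the new rule is $\tau_{v+u+ja}=\tau_{t-jq}$. It differs from $\tau_t$ only if $\tau_{t-iq}\ne\tau_{t-(i+1)q}$ for some $0\le i<H$. By \eqref{eq:rigid} and the ergodic theorem, such sites almost surely have density less than $\varepsilon/5$. Hence
\[
d(\Phi,\Phi')\le\nu\{z:\Psi(z)_0\ne\Psi'(z)_0\}<\varepsilon.\qedhere
\]
\end{proof}

\subsection{Uniform frequencies}

To obtain unique ergodicity, we replace words with bad frequencies by good ones. Conditions (A2) and (A3) survive because a bad output is replaced by another output of the same rules whenever possible.

\begin{prop}\label{prop:uniform}
Let $\Psi$ be an admissible code for a frame $(Y,a,p)$. Let $s,\ell\ge1$ and $\varepsilon>0$, and let $G\subset\mathbb R^{\Sigma^\ell}$ be an open convex set containing $\theta_\ell(\Phi)$ and $\theta_\ell(p)$. There are a frame $(Y',a,p)$ with $Y'\subset Y$, and a code $\Psi'$ admissible for it, such that:
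\begin{enumerate}
\item $\theta_\ell(\lambda)\in G$ for every invariant probability measure $\lambda$ on $Y'$.
\item $Y'$ is $(s,\ell)$-dense in $Y$.
\item $d(\Phi,\Phi')<\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the segment from $\theta_\ell(\Phi)$ to $\theta_\ell(p)$. Choose $\delta>0$ such that $G$ contains the closed $3\delta$-neighborhood of $\Gamma$. Let $R$ be the radius of $\Psi$, and put $k=K+R$. Apply Lemma~\ref{lem:insert} with $\kappa=p$ to obtain a code $\Psi^1$ for each large $M$.

Let $\mathcal V$ be the set of words $u$ of $Y$, of length $M$ or $M+1$, that begin with $p|_{[0,k]}$, end with $p|_{[-k,0)}$ and satisfy $\|\theta_\ell(u)-\theta_\ell(\Phi)\|<\delta$. For large $M$, it contains words of both lengths, obtained by gluing the two ends to a segment of a generic point.

Almost surely, the frequency vector of $\Phi(z,b)$ on an interval $J\ni0$ tends to $\theta_\ell(\Phi)$ as $|J|\to\infty$. The number of sites of a block at which $\Phi^1$ and $\Phi$ differ is bounded independently of $M$. We can therefore fix $M>\ell/\delta$ such that $d(\Phi,\Phi^1)<\varepsilon/2$ and, with probability greater than $1-\varepsilon/2$, the word of $\Phi^1(z,b)$ in the block containing $0$ belongs to $\mathcal V$.

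Let $J$ be a block of $z$. The first and last $k\ge R$ rules of $\Psi^1(z)$ in $J$ are constant. Thus $\Phi^1(z,b)|_J$ is a function $f_J$ of $b|_J$. If $f_J$ takes a value in $\mathcal V$, replace each of its values outside $\mathcal V$ by its lexicographically first value in $\mathcal V$. If it takes no such value, replace $f_J$ by a fixed word of $\mathcal V$ of length $|J|$. This defines a code $\Psi'$ of radius $M$ satisfying (3).

In each block, either no range has increased or the rules form a constant word of $Y$. An interval of length $K$ that meets two blocks reads a word of $p$. Hence (A2) and (A3) hold. All outputs belong to the set $\mathcal C\subset Y$ of bi-infinite concatenations of words of $\mathcal V$. It remains to find a mixing SFT $Y'\subset Y$ that contains $\mathcal C$ and $p$ and satisfies (1) and (2).

Put $n_0=s(\ell+2N)$. Call $y\in Y$ \emph{regular} if one can remove at most $n_0$ sites from $\Z$ so that, on each remaining component, $y$ agrees with a shift of $p$ or with a point of $\mathcal C$. Consider a word $u$ of length $L$ in a regular point. Apart from a number of sites bounded independently of $L$ and of the point, it consists of complete words of $\mathcal V$ and at most $n_0+1$ segments of $p$. The subwords of length $\ell$ that cross a boundary between words of $\mathcal V$ form a proportion at most $\ell/M+o(1)$. So $\theta_\ell(u)$ is within $\delta+\ell/M+o(1)$ of $\Gamma$, uniformly as $L\to\infty$. For large $L$, all regular points therefore lie in the SFT
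\[
W=\{y\in Y:\theta_\ell(y|_{[t,t+L)})\text{ is within }3\delta\text{ of }\Gamma\text{ for all }t\}.
\]

The point $p$ is regular, and gluing in $Y$ gives a regular point passing from $p$ to $\sigma p$. Let $Y'=W(p)$ as in Lemma~\ref{lem:component}. By (G2), every word of a point of $\mathcal C$ occurs in a regular point homoclinic to $p$. Thus $\mathcal C\subset Y'$. If $D$ is a union of at most $s$ intervals of length $\ell$, then $|D^{+N}|\le n_0$, so the points supplied by (G2) are regular and homoclinic to $p$. This gives (2). Finally, for invariant $\lambda$ on $Y'$,
\[
\theta_\ell(\lambda)=\int\theta_\ell(y|_{[0,L)})\,d\lambda(y)
\]
is within $3\delta$ of $\Gamma$ by convexity, which gives (1).
\end{proof}

\section{Subshifts of prescribed type}\label{sec:limit}

\subsection{The construction}

\begin{thm}\label{thm:factor}
With the data fixed in Section~\ref{sec:templates}, there are an infinite strictly ergodic subshift $X\subset\Sigma^\Z$ of type $(r,m)$ and a measurable factor map $\Phi:Z\times B\to X$. Every symbol of $\Sigma$ occurs in $X$, and $X\subset F_a$ for infinitely many $a$.
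\end{thm}

\begin{proof}
We construct frames $(Y_n,a_n,p_n)$ with $Y_{n+1}\subset Y_n$, codes $\Psi_n$ admissible for them, and numbers $0<\varepsilon_n\le(2|\Sigma|)^{-n}$.

Start with $Y_1=F_1$, $a_1=1$, $p_1=1^\Z$, the constant code $\Psi_1=p_1$, and $\varepsilon_1=(2|\Sigma|)^{-1}$. Every symbol occurs in $F_1$. Since $m\ge2$, any two words of $F_1$ can be joined by $1^k$ for each $k\ge2$, so $F_1$ is mixing.

Suppose that stage $n$ has been reached, and let $N$ be a gap for $Y_n$. Apply Proposition~\ref{prop:forbid} with $\ell=n$ and $\varepsilon=\varepsilon_n/3$. We obtain a frame $(Y',a_{n+1},p_{n+1})$ with $a_{n+1}>n+2N$, and a code $\Psi'$.

Let $\mathcal T_n$ be the finite set of tuples $(w_1,\ldots,w_s)$ of words of $\LL_n(Y_n)$ with $1\le s\le\min\{n,r\}$. Given such a tuple, use (G2) to choose $y^i\in Y_n\cap[w_i]$ equal to $p_n$ outside $[-N,n+N)$. The formula
\[
\kappa[b]=y^{\iota_s(b)}
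\]
defines a template, whose rules outside $[-N,n+N)$ are the symbols of $p_n$. It satisfies (A2) because $s\le r$. If $m<\infty$, a progression of difference $a_{n+1}$ has at most one site in $[-N,n+N)$, and its other sites carry one and the same constant rule. As $m\ge2$, (A3) holds. Proposition~\ref{prop:forbid}(2) then gives (A1). So $\kappa$ is admissible for $(Y',a_{n+1},p_{n+1})$.

Insert $\kappa$ by Lemma~\ref{lem:insert}, with $k\ge n$ and $M\ge s$. The new output map satisfies \eqref{eq:shatter} for $A=A_M$, with left side zero. The perturbation can be made arbitrarily small, and shattering is an open condition. Treating the tuples one after another, we obtain an admissible code $\Psi''$ such that $\Phi''$ shatters every tuple in $\mathcal T_n$ and $d(\Phi',\Phi'')<\varepsilon_n/3$.

The open convex set
\[
G_n=\{\theta:\|\theta-\theta_n(\Phi_n)\|<n\varepsilon_n,\ \theta(w)>0\text{ for all }w\in\LL_n(Y_n)\}
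\]
contains $\theta_n(p_{n+1})$, by Proposition~\ref{prop:forbid}(1). It also contains $\theta_n(\Phi'')$; positivity follows from \eqref{eq:shatter} with $s=1$. Put $m_n=\min\{n,m\}$, and apply Proposition~\ref{prop:uniform} with $(s,\ell)=(m_n,n)$, $G=G_n$ and $\varepsilon$ sufficiently small. This gives a frame $(Y_{n+1},a_{n+1},p_{n+1})$ and an admissible code $\Psi_{n+1}$ such that:
\begin{enumerate}
\item[(a)] $d(\Phi_n,\Phi_{n+1})<\varepsilon_n$.
\item[(b)] $Y_{n+1}$ is $(m_n,n)$-dense in $Y_n$.
\item[(c)] $\theta_n(\lambda)\in G_n$ for every invariant probability measure $\lambda$ on $Y_{n+1}$.
\item[(d)] $\Phi_{n+1}$ shatters every tuple in $\mathcal T_n$.
\end{enumerate}
Choose $\varepsilon_{n+1}\le\varepsilon_n/(2|\Sigma|)$ so small that (d) holds for every equivariant map within distance $2\varepsilon_{n+1}$ of $\Phi_{n+1}$. This completes the induction.

Put $X=\bigcap_nY_n$. By (a) and the Borel--Cantelli lemma, $\Phi_n$ converges almost surely to an equivariant map $\Phi$ with values in $X$. Since $d(\Phi_{n+1},\Phi)\le2\varepsilon_{n+1}$, the map $\Phi$ shatters all tuples in $\bigcup_n\mathcal T_n$.

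\smallskip\noindent\emph{Strict ergodicity.}
Let $\lambda,\lambda'$ be invariant probability measures on $X$ and let $w$ be a word. By (c), for $n\ge|w|$,
\[
|\lambda[w]-\lambda'[w]|\le2n\varepsilon_n|\Sigma|^n\le2n2^{-n}.
\]
Hence $\lambda=\lambda'=\Phi_*\PP$. By (c) again, this measure is positive on every nonempty cylinder of $X$.

\smallskip\noindent\emph{The order of mixing.}
By (b) and compactness, $X$ is $(m_n,n)$-dense in $Y_n$. The case $n=1$ shows that every symbol occurs in $X$. Let $s\le m$ be finite. Any $s$ words of $X$ extend to words of $X$ of a common length $n\ge s$. If we place these words with gaps exceeding a gap for $Y_n$, they are realized by a point of $Y_n$, and hence by a point of $X$. Thus $X$ is mixing of order $s$. In particular, $X$ is infinite.

We have $X\subset F_{a_n}$ and $a_n\to\infty$. For $m<\infty$, the cylinders $[0],\ldots,[m]$ show that $X$ is not mixing of order $m+1$.

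\smallskip\noindent\emph{The order of UPE.}
Let $s\le r$ be finite, and let $\alpha=\{U_1,\ldots,U_s\}$ be an open cover of $X$ by non-dense sets. After shifting $\alpha$, we can find $n\ge s$ and words $w_i\in\LL_n(X)$ with $U_i\cap[w_i]=\varnothing$. This tuple lies in $\mathcal T_n$, so Lemma~\ref{lem:positive} gives $h(\sigma,\alpha)>0$.

Suppose now that $r<\infty$, and put
\[
V(z)=\bigl\{i\in\Sigma:\beta\{b:\Phi(z,b)_0=i\}>0\bigr\}.
\]
For almost every $z$, we have $\Phi_n(z,\cdot)_0\to\Phi(z,\cdot)_0$ almost surely, and so $V(z)\subset\ran\Psi_n(z)_0$ for large $n$. By (A2), $|V(z)|\le r$. Let $g(z)$ be the least element of $\{0,\ldots,r\}\setminus V(z)$. The sets $U_i=X\setminus[i]$, $0\le i\le r$, form a clopen cover by non-dense sets, and $\Phi(z,b)\in U_{g(z)}$ almost surely. By Lemma~\ref{lem:zero}, this cover has zero entropy. Thus $X$ does not have UPE of order $r+1$.
\end{proof}

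\subsection{Applications}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:K}}]
Apply Theorem~\ref{thm:factor} with $r=\infty$, $m=2$ and $Z$ an irrational rotation of the circle.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:types}}]
$(2)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(3)$. By \cite[Theorem~1.1]{ZZ26}, a minimal system with $r\ge2$ is topologically mixing, that is, $m\ge2$.

$(3)\Rightarrow(2)$. For $m\ge2$, apply Theorem~\ref{thm:factor} to an irrational rotation. The remaining type $(1,1)$ is that of an orbit of period two.
\end{proof}

\section{Strictly ergodic models}\label{sec:models}

\subsection{Almost one-to-one extensions}

Theorem~\ref{thm:factor} models a factor of the given system. To model the whole system, we use a strictly ergodic form of the theorem of Furstenberg and Weiss \cite{FW89}. Versions controlling all invariant measures are due to Downarowicz and Lacroix \cite{DL98} and Downarowicz and Weiss \cite{DW20}. For completeness, we derive the form we need from (E4).

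\begin{lem}\label{lem:almost}
Let $X$ be an infinite strictly ergodic subshift with measure $\lambda$, and let $(\Omega,\mu,T)$ be an ergodic extension of $(X,\lambda,\sigma)$. Then $\Omega$ has a strictly ergodic model $\widetilde X$ with a continuous factor map $\psi:\widetilde X\to X$ that has a one-point fiber.
\end{lem}

\begin{proof}
By (E4), assume that $(\Omega,T)$ is a uniquely ergodic topological system and that the factor map $\varphi:\Omega\to X$ is continuous. Fix $\omega_0\in\Omega$ and put $x_0=\varphi(\omega_0)$.

Let $\Omega^{(L)}\subset\Omega^\Z$ be the closed invariant set of sequences $(u_t)$ in which the indices $t$ with $u_{t+1}\ne Tu_t$ are at least $L$ apart. An invariant measure on $\Omega^{(L)}$ gives mass at most $1/L$ to the open set $\{u_1\ne Tu_0\}$. By unique ergodicity, as $L\to\infty$ all these measures converge to the image of $\mu$ under $\omega\mapsto(T^t\omega)_t$. Fix a metric for the weak-star topology on the probability measures on $\Omega^\Z$.

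We choose integers $L_n<h_n$ and clopen neighborhoods $V_n$ of $x_0$, with the sets $\sigma^jV_n$, $|j|\le3h_n$, pairwise disjoint. They define continuous maps $\rho_n:\Omega\to\Omega$ by
\[
\rho_n\omega=
\begin{cases}
T^j\omega_0,&\varphi(\omega)\in\sigma^jV_n,\ |j|\le h_n,\\
\omega,&\text{otherwise}.
\end{cases}
\]
Put $C_n=\sigma^{h_n}V_n\cup\sigma^{-h_n-1}V_n$ and $C_n^*=\bigcup_{|j|\le L_n}\sigma^jC_n$. Then $\rho_nT\omega=T\rho_n\omega$ unless $\varphi(\omega)\in C_n$. At stage $n$, the choices are made in the following order.
\begin{enumerate}
\item[(i)] Take $L_n\ge n$, larger than the earlier $L_i$, such that for each $k\le n$ the images of any two invariant measures on $\Omega^{(L_n)}$ under $\rho_k\cdots\rho_{n-1}$, applied coordinatewise, are within $1/n$ of each other.
\item[(ii)] Take $h_n>L_n$ such that $\sigma^{h_n}x_0$ and $\sigma^{-h_n-1}x_0$ lie outside $\bigcup_{i<n}C_i^*$.
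\item[(iii)] Take $V_n$ so small that the sets $\sigma^jV_n$, $|j|\le3h_n$, are disjoint, have total measure less than $4^{-n}$, and each lie in one atom of the partition $\mathcal Q_n$ generated by the symbol at $0$ and the sets $\sigma^jV_i$, $i<n$, $|j|\le3h_i$.
\end{enumerate}
Choice (ii) is possible by unique ergodicity, since the clopen set $\bigcup_{i<n}C_i^*$ has measure less than $1/3$.

By (iii), $\varphi(\rho_n\omega)$ and $\varphi(\omega)$ lie in the same atom of $\mathcal Q_n$. By (ii) and (iii), $C_n\cap C_i^*=\varnothing$ for $i<n$. Also, visits to $C_n$ are more than $2h_n$ apart. Hence the visits of any orbit to $\bigcup_{n\ge k}C_n$ are at least $L_k$ apart.

By the Borel--Cantelli lemma, almost every $\omega$ is fixed by $\rho_n$ for all large $n$. For such $\omega$, define
\[
g_k(\omega)=\lim_{n\to\infty}\rho_k\cdots\rho_n\omega.
\]
Then $g_k=\rho_kg_{k+1}$, and $g_k(\omega)=\omega$ for large $k$. The preservation of atoms gives $g_k(T\omega)=Tg_k(\omega)$ whenever $\varphi(\omega)\notin\bigcup_{n\ge k}C_n$. The map
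\[
\Theta(\omega)=\bigl(g_k(T^t\omega)\bigr)_{k\ge1,\ t\in\Z}
\]
is injective on a set of full measure and carries $T$ to the shift in $t$. Let $\widetilde X$ be the support of $\Theta_*\mu$. For each $\xi\in\widetilde X$, the row $\xi_k=(\xi_{k,t})_t$ lies in $\Omega^{(L_k)}$ and is the image of $\xi_{k+1}$ under $\rho_k$.

By (i), any two invariant measures on $\widetilde X$ give row $k$ distributions within $1/n$ of each other for all $n\ge k$. These distributions are therefore equal. As row $k$ determines the earlier rows, $\widetilde X$ is uniquely ergodic, and hence strictly ergodic.

Define $\psi(\xi)_t=\varphi(\xi_{1,t})_0$. This map is continuous and equivariant, and $\psi\Theta=\varphi$ by the preservation of atoms. Thus $\psi$ maps $\widetilde X$ onto $X$. If $\varphi(\omega)\in V_n$ and $|t|\le h_n$, then $\varphi(g_{n+1}(T^t\omega))\in\sigma^tV_n$, so $g_n(T^t\omega)=T^t\omega_0$. Consequently
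\[
\xi_{n,t}=T^t\omega_0\qquad(|t|\le h_n)
\]
for almost every $\xi$ in the open set $\psi^{-1}V_n$, and hence for every $\xi$ in it. A point of $\psi^{-1}(x_0)$ satisfies these equations for all $n$, and they determine it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:models}}

\begin{proof}
(1) and (2). Take $Z=\Pi$ and $m=\infty$ in the first case, and let $Z$ be the rigid factor in the second. By (E2), $Z\times B$ is a factor of $\Omega$ for a suitable $\beta$. Theorem~\ref{thm:factor} gives a strictly ergodic factor $X$ of type $(r,m)$. Let $\psi:\widetilde X\to X$ be as in Lemma~\ref{lem:almost}. We show that $\widetilde X$ has the same type as $X$.

UPE and mixing of a given order pass to factors. For the converse, the one-point fibers of $\psi$ are dense by minimality, so every nonempty open subset of $\widetilde X$ contains the preimage of a nonempty clopen subset of $X$. Mixing of each order therefore lifts. If $\{U_i\}$ is an open cover of $\widetilde X$ by non-dense sets, choose nonempty clopen sets $O_i\subset X$ with $U_i\cap\psi^{-1}O_i=\varnothing$. Then $\{X\setminus O_i\}$ covers $X$, and its preimage is refined by $\{U_i\}$. So UPE of each order lifts as well.

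For the other two parts, identify $\Omega$ with the given model. For bounded measurable $f_1,\ldots,f_n$,
\begin{equation}\label{eq:relative}
\int\prod_{i=1}^nf_i\circ T^{t_i}\,d\mu-\int\prod_{i=1}^n\mathbb E(f_i\mid\Pi)\circ T^{t_i}\,d\mu\longrightarrow0
\end{equation}
as all gaps $t_{i+1}-t_i$ tend to infinity. To see this, assume by approximation that the $f_i$ are measurable with respect to a finite partition $\mathcal P$. By (E3) and martingale convergence, $\mathbb E(f_i\mid\Pi\vee\bigvee_{t\ge k}T^{-t}\mathcal P)\to\mathbb E(f_i\mid\Pi)$ in $L^1$ as $k\to\infty$. We may thus replace $f_1,f_2,\ldots,f_n$, in this order, by their conditional expectations.

(3). Suppose that $\Pi$ has $k$ atoms. UPE implies weak mixing \cite{B92}, so $T^k$ is minimal. The restriction of $\mu$ to each atom is $T^k$-invariant and therefore has full support. Hence $\mathbb E(1_U\mid\Pi)$ is bounded below by a positive constant for every nonempty open $U$. Now (E5) gives UPE of all orders, and \eqref{eq:relative} gives mixing of all orders.

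(4). Suppose that $U_1,\ldots,U_n$ are nonempty open sets and $\bigcap_iT^{-t_i}U_i=\varnothing$ along a sequence of tuples whose gaps tend to infinity. Put $h_i=\mathbb E(1_{U_i}\mid\Pi)$. Along a subsequence, the corresponding off-diagonal self-joinings of $\Pi$ converge. By \eqref{eq:relative}, the nonnegative function $h_1\otimes\cdots\otimes h_n$ has integral zero for the limit joining, and hence for almost all its ergodic components. These components are products of off-diagonal joinings. So there are a nonempty $I\subset\{1,\ldots,n\}$ and integers $k_i$ with
\[
\int\prod_{i\in I}h_i\circ T^{k_i}\,d\mu=0.
\]
If $|I|=1$, this contradicts full support. Otherwise it contradicts (E5) for the open sets $T^{-k_i}U_i$.
\end{proof}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:models} decides which ergodic systems have models separating the orders of UPE. For the orders of mixing, parts (2) and (4) leave a gap.

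\begin{problem}
Does some mildly mixing measure-preserving system have a strictly ergodic model of type $(\infty,2)$?
\end{problem}

For actions of $\Z$, the only excluded types are $(r,1)$ with $r\ge2$. Their exclusion in \cite{ZZ26} uses the commutativity of the iterates.

\begin{problem}
For which countably infinite amenable groups is every minimal UPE action topologically mixing?
\end{problem}

\end{document}
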